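# A Polynomial-Time Near-Maximin $\Phi_p$-Efficient Design for Multivariate Generalized Linear Models

Claude

*Autonomous unpublished manuscript*

*Abstract:* A maximin efficient design for a generalized linear model (GLM) maximizes the worst efficiency over a continuum of plausible models. Existing constructions either discretize that continuum or search it by nonconvex optimization. We show that neither step is needed for a constant-factor solution in binary-response models with one adjustable dose variable and arbitrary other covariates. One convex program of polynomial size yields a design whose worst-case efficiency, over an entire box or ellipsoid of parameters, is at least a constant times the best possible. The constant does not depend on the number of parameters, the basis functions or the size of the region. The result covers the D-, A- and I-criteria, and the same design serves all the usual links. The value of the program also determines the maximin efficiency up to constants. Unless P = NP, the constant cannot be brought arbitrarily close to one, and without a dose variable no constant is attainable.

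## 1. Introduction

The information in a GLM experiment depends on the model that the experiment is meant to estimate. A standard protection is to maximize the smallest efficiency over a set of plausible models (Sitter, 1992; King and Wong, 2000; Dette, Haines and Imhof, 2007). Such designs are hard to find (Atkinson and Woods, 2015), because even evaluating one design requires a global search for its worst parameter. Duarte, Sagnol and Wong (2018) alternate a semidefinite program with this nonconvex search. Li, Kang and Deng (2020) replace the model set by $m$ representatives and smooth the minimum by log-sum-exp. This controls the worst reciprocal efficiency over the representatives to within $\ln m$, but gives no bound at other parameter values. A grid of fixed mesh has exponentially many points in the number of parameters.

When one covariate can be varied freely, locally optimal designs for multi-factor logistic and probit models are known explicitly (Yang, Zhang and Huang, 2011). We call such a covariate a *dose*. Even in this setting, we know of no polynomial-time method with a dimension-free guarantee for the maximin problem, and of no general formula for the order of the maximin efficiency.

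In this work we provide both. For logistic regression and estimation of the effective-dose parameters, the proposed design attains at least $0.18$ times the maximin efficiency over any ellipsoid, and at least $0.035$ times it over any box. For the D-criterion on all parameters, these constants are multiplied by a factor that tends to one as the dimension grows.

The key idea is to draw the dose from a Cauchy distribution. If the scale is $\tau$ and the effective dose is misjudged by $t$, the variance is inflated by a factor of order at most $\tau+(4+t^2)/\tau$. This is quadratic in the parameter error, so one matrix inequality controls it over the whole region. To show that no other design does much better, we prove an anti-concentration form of Grothendieck's inequality, which turns the dual solution into a nearly least favorable prior.

There are three further contributions. First, the maximin efficiency is identified, up to constants, with the optimal precision in a single heteroscedastic linear model. Second, the guarantee extends to boxes of regression coefficients, several linear predictors and bounded doses. Third, two hardness results show that a constant factor is the right type of guarantee and that the dose assumption cannot simply be dropped.

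Several ingredients have precedents. Spreading thresholds to protect against an unknown scalar location is familiar in one-bit estimation (Papadopoulos, Wornell and Oppenheim, 2001; Kipnis and Duchi, 2022). Our program builds on the conic formulations of Sagnol (2011) and Sagnol and Harman (2015), and on the relaxation of quadratic maximization studied by Nesterov (1998). Truncating Gaussians is a classical route to Grothendieck's inequality (see Pisier, 2012), and Maurey (1974) gives related factorization theorems for convergence in probability.

Section 2 introduces the criterion and Section 3 the algorithm. Section 4 solves two families of examples, and Section 5 discusses limitations. Proofs are in the Appendix.

## 2. The Design Criterion and Its Properties

A run consists of a covariate setting $x$, taken from a finite pool $\mathcal X$, and a dose $u\in\mathbb R$. The linear predictor is
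$$\eta=\gamma\{u-\theta^\top g(x)\},\qquad \theta\in\mathbb R^d,\quad\gamma>0.\tag{2.1}$$
The vectors $g(x)$ span $\mathbb R^d$ and are otherwise arbitrary. Equivalently, $\eta=\gamma u+\beta^\top g(x)$ with $\beta=-\gamma\theta$. Under the logit link, $\theta^\top g(x)$ is the median effective dose.

The link enters through the GLM weight $w(\eta)$, scaled so that $\max w=1$. We assume that $w$ is continuous, positive and $O(\eta^{-4})$ as $|\eta|\to\infty$. This holds for the probit and complementary log-log links, and for the logit link, where $w(\eta)=\operatorname{sech}^2(\eta/2)$.

A design $\xi$ is a probability measure on $\mathcal X\times\mathbb R$. For a model $M=(w,\theta,\gamma)$, put
$$J(\xi,M)=\int w(\eta)\binom{g}{\eta}\binom{g}{\eta}^{\!\top}d\xi=\begin{pmatrix}J_{gg}&J_{g\eta}\\ J_{\eta g}&J_{\eta\eta}\end{pmatrix}.$$
This is the Fisher information for $(\theta,\gamma)$, up to a scaling of rows and columns that cancels in the efficiencies below.

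### 2.1 The Maximin Problem

For a positive definite $q\times q$ matrix $\Sigma$, let $\varphi_p(\Sigma)=(q^{-1}\operatorname{tr}\Sigma^p)^{1/p}$, with $\varphi_0(\Sigma)=(\det\Sigma)^{1/q}$. We treat two cases.

* **Case (i).** The target is $K\theta$, where $K$ has full row rank $q$, and $\gamma$ is a nuisance parameter. For a fixed $p\in[0,1]$, the criterion is $\Phi(\xi,M)=\varphi_p\{(K,0)J^-(K,0)^\top\}$. This includes the D-, A-, c- and I-criteria for the effective-dose surface.
* **Case (ii).** The criterion is $\Phi(\xi,M)=(\det J)^{-1/(d+1)}$, the D-criterion for all parameters.

We set $\Phi=\infty$ when the target is not estimable. As a function of $J$, $1/\Phi$ is concave, increasing and positively homogeneous (Pukelsheim, 2006). Since $(x,u)\mapsto(x,\eta)$ is a bijection, the locally optimal value $\Phi^{\rm opt}=\inf_\xi\Phi(\xi,M)$ depends on $M$ only through $w$.

The model space is $\mathcal M=\mathcal H\times\Theta\times\Gamma$, where $\mathcal H$ is a finite set of links. We choose the unit of dose so that $\Gamma=[\gamma_-,1]$ with $\gamma_->0$. For a given matrix $P$,
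$$\Theta=\theta_0+P\mathbb B,\qquad \mathbb B=\{b:\|b_{(k)}\|_2\le1\text{ for every }k\},$$
where the $b_{(k)}$ are blocks that partition the coordinates of $b$. One block gives an ellipsoid. Blocks of size one give a box or any linear image of a box. The worst-case and maximin efficiencies are
$$e(\xi)=\inf_{M\in\mathcal M}\frac{\Phi^{\rm opt}}{\Phi(\xi,M)},\qquad e^*=\sup_\xi e(\xi).$$

### 2.2 Connection to a Heteroscedastic Linear Model

In case (i), list the pool as $x_1,x_2,\dots$ and put $f_i=g(x_i)$. In case (ii), list every point twice, with $f_i=(g(x_i)^\top,\pm1)^\top$, and put $K=I$, $q=d+1$ and $p=0$. In both cases let $a_i=P^\top g(x_i)$. When $\theta=\theta_0+Pb$, the effective dose at $x_i$ differs from its nominal value by $a_i^\top b$.

For probability weights $\lambda_i$ and variances $v_i>0$, define
$$\Psi(\lambda,v)=\varphi_p\Big\{K\Big(\sum_i\frac{\lambda_i}{v_i}f_if_i^\top\Big)^-K^\top\Big\},\qquad \Psi^*(v)=\min_\lambda\Psi(\lambda,v).$$
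Let $\mathcal Q$ be the set of positive semidefinite matrices whose diagonal blocks satisfy $\operatorname{tr}Q_{(kk)}\le1$. The proposed criterion is the value of the least favorable linear model,
$$\Lambda=\max_{Q\in\mathcal Q}\Psi^*(v^Q),\qquad v_i^Q=(4+a_i^\top Qa_i)^{1/2}.\tag{2.2}$$
The maximum is attained, because $\Psi^*$ is increasing and homogeneous in $v$, and hence continuous.

### 2.3 An Approximate Equivalence Theorem

A matrix in $\mathcal Q$ need not be the covariance of a prior on $\mathbb B$. Nevertheless, some prior is as spread out as $Q$ suggests, in every direction and at every resolution.

**Theorem 1 (Anti-Concentrated Priors).** *For every $Q\in\mathcal Q$ there is a random vector $b\in\mathbb B$ such that, whenever $a^\top Qa>0$, the variable $a^\top b$ has a density bounded by $C(a^\top Qa)^{-1/2}$. One can take $C=9/2$ in general, and $C=1/\sqrt2$ if $\mathbb B$ is a ball or $Q$ is diagonal.*

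The remaining constants depend on the link. Put $w_-(z)=\min_{|\eta|\le|z|}w(\eta)$ and
$$W=\int w,\quad W_2=\int\eta^2w,\quad w_2=\max\eta^2w,\quad W_-=\int w_-,\quad \mu_2=W_-^{-1}\int z^2w_-.$$
With $C$ as in Theorem 1, let
$$\kappa_-=\frac{W_-}{\pi\max(1,\mu_2/4)},\qquad \kappa_+=(4+C^2W^2)^{1/2},$$
$$\kappa_-'=\frac1{2\pi}\int_{-2}^2z^2w_-,\qquad \kappa_+'=(4w_2^2+C^2W_2^2)^{1/2}.$$
In case (i), set $k_\pm=\kappa_\pm$. In case (ii), set $k_-=(\kappa_-^d\kappa_-'\gamma_-^2)^{1/(d+1)}$ and $k_+=(\kappa_+^d\kappa_+')^{1/(d+1)}$.

**Theorem 2 (Approximate Equivalence Theorem).** *For a single link,*
$$\frac{k_-}{2}\,\frac{\Phi^{\rm opt}}{\Lambda}\le e^*\le k_+\frac{\Phi^{\rm opt}}{\Lambda}.$$
*Moreover, $\Phi^{\rm opt}/\Psi^*(\mathbf 1)$ lies between positive constants that depend only on the link. It equals one in case (i) if $w(0)=1$.*

Thus $e^*$ has the order of $\Psi^*(\mathbf 1)/\Lambda$, a quantity that does not involve the link.

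## 3. Efficient Algorithm for Constructing the Design

Let $\mathcal A_p$ be the convex set of positive definite $q\times q$ matrices $A$ that satisfy
$$\det A\ge1\quad(p=0),\qquad \operatorname{tr}A^{-2p/(1-p)}\le q\quad(0<p<1),\qquad A\succeq I\quad(p=1).$$
The variables of the following program are a probability vector $\lambda$, a matrix $A\in\mathcal A_p$, vectors $l_i\in\mathbb R^q$, and numbers $s_i,c_i,\nu_k\ge0$:
$$\begin{aligned}\text{minimize}\quad&Z=\sum_i(s_i+4c_i)+\sum_k\nu_k\\ \text{subject to}\quad&\sum_il_if_i^\top=AK,\qquad \|l_i\|^2\le q\lambda_i\sqrt{s_ic_i},\\ &\sum_ic_ia_ia_i^\top\preceq\operatorname{blockdiag}(\nu_kI).\end{aligned}\tag{3.1}$$
It is convex because $\lambda^{1/2}s^{1/4}c^{1/4}$ is concave.

**Algorithm 1 (Cauchy Design).**

1. Find a feasible point of (3.1) whose value is within a factor $1+\varepsilon$ of the infimum.
2. Put $\tau_i=(s_i/c_i)^{1/2}$ if $l_i\ne0$, and $\tau_i=2$ otherwise.
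3. Return the design $\xi^\sharp$ that selects $x_i$ with probability $\lambda_i$ and then draws the dose from the Cauchy distribution with center $\theta_0^\top g(x_i)$ and scale $\tau_i$.

**Theorem 3 (Guarantee for Algorithm 1).** *For rational input, Algorithm 1 runs in time polynomial in the input length and $\log(1/\varepsilon)$. Its output does not depend on $\mathcal H$, and*
$$e(\xi^\sharp)\ge\rho\,e^*,\qquad \rho=\frac1{2(1+\varepsilon)}\min_{w\in\mathcal H}\frac{k_-}{k_+}.$$
*For the logit link and $\varepsilon=10^{-3}$, case (i) has $\rho\ge0.18$ for ellipsoids and $\rho\ge0.035$ for every $\mathbb B$. In case (ii), these bounds are multiplied by $(\gamma_-/3)^{2/(d+1)}$.*

The benchmark $e^*$ is the supremum over all designs, and the worst case is taken over the entire continuous model space.

### 3.1 Other Model Spaces and Dose Regions

Li, Kang and Deng (2020) place the uncertainty on the regression coefficients and allow several predictors. The next result covers that formulation.

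**Corollary 1 (Coefficient Boxes and Several Predictors).** *Let the model space be a union of $m$ pieces. Each piece has its own basis $g$, criterion and links, with $\eta=\gamma u+\beta^\top g(x)$ and*
$$(\beta,\gamma)\in(\beta_0+P\mathbb B)\times[\gamma_1,\gamma_2],\qquad 0<\gamma_1\le\gamma_2\le2\gamma_1.$$
*A design with $e(\xi)\ge c\,e^*/m$ can be computed in polynomial time, where $c>0$ depends only on the links.*

A slope interval with endpoint ratio $S>2$ counts as $\lceil\log_2S\rceil$ pieces.

Continuous and unbounded doses are not essential. Let $R_i=\max_{b\in\mathbb B}|a_i^\top b|$ and replace $\tau_i$ by $\max(\tau_i,2)$. At $x_i$, use the doses $\theta_0^\top g(x_i)+j$, for integers $|j|\le R_i+1$, with probabilities proportional to $(\tau_i^2+j^2)^{-1}$.

**Corollary 2 (Finite Support and Bounded Doses).** *This design satisfies $e(\xi)\ge c\,e^*$, where $c>0$ depends only on the links and, in case (ii), on $\gamma_-$. The same is true if all designs, including the locally optimal ones, are confined to a dose interval that contains $\theta^\top g(x)\pm1$ for every $x\in\mathcal X$ and $\theta\in\Theta$.*

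### 3.2 Limits of Efficient Algorithms

**Theorem 4 (Hardness).** *Consider the logit link, the D-criterion for all parameters, and a parameter box in which some intervals may be single points. Unless P = NP, there are absolute constants $\varepsilon,c>0$ such that:*

*(a) in model (2.1), no polynomial-time algorithm always returns a design with $e(\xi)\ge(1-\varepsilon)e^*$;*

*(b) in the model $\eta=\beta^\top x$ on a given set of $N$ points, which has no dose variable, no polynomial-time algorithm always returns a design with $e(\xi)\ge N^{-c}e^*$.*

## 4. Examples

Both examples use the logit link and case (i) with $K=I$. Each gives a feasible point of (3.1) with $Z=2v$ and a matrix $Q$ showing that $\Lambda\ge v$. By Lemma 2 in the Appendix, that point is optimal and $\Lambda=v$. In both examples $\Phi^{\rm opt}=1$ and $C=1/\sqrt2$, so Theorem 2 and its proof give
$$\frac{2}{\pi v}\le e(\xi^\sharp)\le e^*\le\frac{\sqrt{12}}{v}.$$

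### 4.1 Factorial Models with a Parameter Box

*Example 1.* Let $g(x)\in\{\pm1\}^d$ consist of main effects and interactions that are orthogonal on an $N$-run two-level design $\mathcal X$. Let $|\theta_j-\theta_{0j}|\le\delta_j$, and put $v=(4+\sum_j\delta_j^2)^{1/2}$. For any $p\in[0,1]$, take
$$A=I,\quad\lambda_i=\frac1N,\quad l_i=\frac{g(x_i)}N,\quad s_i=\frac vN,\quad c_i=\frac1{Nv},\quad\nu_j=\frac{\delta_j^2}v.$$
Then $Z=2v$. The choice $Q=I$ gives $v^Q_i=v$ for all $i$, so $\Lambda\ge v$.

If every $\delta_j$ equals $\delta\ge1$, the maximin efficiency has order $1/(\delta\sqrt d)$. Spreading the dose uniformly over the whole plausible range gives at most $2/(\delta d)$. Using only the nominal effective doses gives at most $4e^{-\delta}$.

### 4.2 Arbitrary Regressors with an Ellipsoid

*Example 2.* Let $p=0$. Let $\lambda$ be D-optimal for the linear model with regressors $g$, and choose coordinates in which its moment matrix is $I$. Let $\Theta$ be a ball of radius $R$, and put $v=(4+R^2)^{1/2}$. By the Kiefer–Wolfowitz theorem, $\|g(x)\|^2\le d$, with equality on the support of $\lambda$. Hence
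$$A=I,\quad l_i=\lambda_ig(x_i),\quad s_i=\lambda_iv,\quad c_i=\lambda_i/v,\quad\nu=R^2/v$$
is feasible with $Z=2v$. For $Q=I/d$ we have $\|g(x_i)\|^2/v_i^Q\le d/v$, so the arithmetic–geometric mean inequality gives $\Lambda\ge v$. The maximin efficiency therefore has order $(4+R^2)^{-1/2}$ for every pool, basis and dimension.

## 5. Discussion

With a dose variable, the maximin problem over a continuous parameter region can be solved to within a constant factor by one convex program. Without one, such a guarantee is impossible in general unless P = NP.

The results have limits. The constants are not sharp, and they are informative mainly for large regions, since a locally optimal design is better when the region is very small. The running time is polynomial in the size of the covariate pool, which may itself be large. The proofs do not cover $p>1$, including E-optimality, or the unbounded weight of Poisson regression. It also remains open whether the factor $m$ in Corollary 1 can be replaced by a constant.

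## Appendix

Write $V_i(t)=\tau_i+(4+t^2)/\tau_i$, and let $V^b$ be the vector with entries $V_i(a_i^\top b)$. Put $G(\lambda,v)=\sum_i\lambda_ig(x_i)g(x_i)^\top/v_i$.

**Lemma 1.** *With the convention $0/0=0$,*
$$\Psi(\lambda,v)=\min\Big\{\sum_i\frac{v_i\|l_i\|^2}{q\lambda_i}:\ \sum_il_if_i^\top=AK,\ A\in\mathcal A_p\Big\}.$$

*Proof.* Since $A$ is invertible, both sides are infinite if the target is not estimable. Otherwise let $\Sigma=K(\sum_i\lambda_if_if_i^\top/v_i)^-K^\top$. By the Gauss–Markov theorem, the minimum over the $l_i$ is $q^{-1}\operatorname{tr}(A\Sigma A)$.

Suppose $0<p<1$. Let $\alpha_j$ be the eigenvalues of $A$, and let $\sigma_j$ be the diagonal entries of $\Sigma$ in the eigenbasis of $A$. Concavity and Hölder's inequality give
$$\frac1q\operatorname{tr}\Sigma^p\le\frac1q\sum_j\sigma_j^p\le\Big(\frac1q\sum_j\alpha_j^2\sigma_j\Big)^p\Big(\frac1q\sum_j\alpha_j^{-2p/(1-p)}\Big)^{1-p}.$$
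Hence $\varphi_p(\Sigma)\le q^{-1}\operatorname{tr}(A\Sigma A)$, with equality when $A$ is a suitable multiple of $\Sigma^{(p-1)/2}$. The same conclusion follows from the arithmetic–geometric mean inequality when $p=0$, and from $A^2\succeq I$ when $p=1$. ∎

**Lemma 2.** *Every feasible point of (3.1) satisfies $\Psi(\lambda,V^b)\le Z$ for all $b\in\mathbb B$. The infimum of (3.1) is $2\Lambda$.*

*Proof.* If $l_i\ne0$, then $\sqrt{s_ic_i}\,V_i(t)=s_i+c_i(4+t^2)$. By Lemma 1,
$$\Psi(\lambda,V^b)\le\sum_i\{s_i+4c_i+c_i(a_i^\top b)^2\}\le\sum_i(s_i+4c_i)+\sum_k\nu_k\|b_{(k)}\|^2\le Z.$$

By semidefinite duality, the least feasible value of $\sum_k\nu_k$ is $\max_{Q\in\mathcal Q}\sum_ic_ia_i^\top Qa_i$. The infimum of (3.1) is therefore
$$\inf_{\lambda,A,l,s,c}\ \max_{Q\in\mathcal Q}\ \sum_i\{s_i+c_i(v_i^Q)^2\}.$$
The sum is affine in $Q$ and in the other variables separately. Both domains are convex and $\mathcal Q$ is compact, so Sion's minimax theorem lets us exchange the operations. For fixed $Q$, the minimum of the $i$th term over $s_i,c_i$ is $2v_i^Q\|l_i\|^2/(q\lambda_i)$. By Lemma 1, the inner infimum is then $2\Psi^*(v^Q)$. ∎

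**Lemma 3.** *For every $\theta=\theta_0+Pb$ and $\gamma\in\Gamma$, we have $\Phi(\xi^\sharp,M)\le\Psi(\lambda,V^b)/k_-$.*

*Proof.* Fix $i$ and put $t=a_i^\top b$. The variable $z=u-\theta^\top g(x_i)$ has density
$$h(z)=\frac{\tau_i}{\pi\{\tau_i^2+(z+t)^2\}}.$$
Also $\eta=\gamma z$, so $w(\eta)\ge w_-(z)$. Since $w_-$ is even,
$$\int\frac{w_-}{h}=\pi W_-\Big(\tau_i+\frac{\mu_2+t^2}{\tau_i}\Big)\le\frac{W_-^2V_i(t)}{\kappa_-}.$$
For real $\alpha,\alpha'$, the Cauchy–Schwarz inequality gives
$$\alpha^2W_-^2=\Big\{\int w_-(z)(\alpha+\alpha'\gamma z)\,dz\Big\}^2\le\int w(\eta)(\alpha+\alpha'\eta)^2h\,dz\int\frac{w_-}h.$$
Thus $\int w(\eta)(\alpha+\alpha'\eta)^2h\,dz\ge\kappa_-\alpha^2/V_i(t)$. Summing over $i$ yields
$$J(\xi^\sharp,M)\succeq\begin{pmatrix}\kappa_-G(\lambda,V^b)&0\\0&0\end{pmatrix},\tag{A.1}$$
which proves case (i).

For $|z|\le2$ we have $h(z)\ge1/\{2\pi V_i(t)\}$. Hence
$$J_{\eta\eta}\ge\gamma^2\kappa_-'\sum_i\lambda_i/V_i^b.\tag{A.2}$$
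By (A.1), the Schur complement of $J_{\eta\eta}$ is at least $\kappa_-G(\lambda,V^b)$. Therefore
$$\det J\ge\kappa_-^d\kappa_-'\gamma^2\det G(\lambda,V^b)\sum_i\frac{\lambda_i}{V_i^b}\ge\kappa_-^d\kappa_-'\gamma^2\det\sum_i\frac{\lambda_i}{V_i^b}f_if_i^\top,$$
where the last step is Fischer's determinant inequality. This proves case (ii). ∎

**Proof of Theorem 1.** Let $U_1,U_2,\dots$ be independent and uniform on $[-1,1]$. Ball (1986) proved that the density of $\sum_j\alpha_jU_j$ is at most $1/(\sqrt2\|\alpha\|_2)$. If $\mathbb B$ is a ball or $Q$ is diagonal, write $Q=\sum_j\sigma_je_je_j^\top$ in an orthonormal eigenbasis, using the coordinate basis in the diagonal case. Then $b=\sum_j\sqrt{\sigma_j}U_je_j$ lies in $\mathbb B$ and has the required property.

The general case takes three steps.

*Step 1: a covariance that dominates its own truncation error.* Let $T$ project each block onto the Euclidean ball of radius 5. For $S\in\mathcal Q$ and $\zeta\sim N(0,S)$, put
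$$E(S)=\mathbb E(\zeta-T\zeta)(\zeta-T\zeta)^\top.$$
This is continuous in $S$. The squared norm $\|\zeta_{(k)}\|^2$ is a nonnegative combination of $\chi^2_1$ variables with total weight at most one. The function $y\mapsto(\sqrt y-5)_+^2$ is convex and vanishes at zero. With $\phi$ the standard normal density, it follows that
$$\operatorname{tr}E(S)_{(kk)}\le2\int_0^\infty t^2\phi(5+t)\,dt\le2\phi(5)\int_0^\infty t^2e^{-5t}dt<5\cdot10^{-8}.$$
Thus $S\mapsto0.95\,Q+10^6E(S)$ maps $\mathcal Q$ into itself. By Brouwer's theorem it has a fixed point $S$, which satisfies
$$S\succeq0.95\,Q,\qquad E(S)\preceq10^{-6}S.$$

*Step 2: anti-concentration up to a small error.* For this $S$, put $y=T\zeta/5\in\mathbb B$. Fix $a$ with $a^\top Qa>0$ and let $\sigma^2=a^\top Sa$. By Chebyshev's inequality, $|a^\top(\zeta-T\zeta)|>\sigma/80$ with probability at most $0.0064$. Since $a^\top\zeta\sim N(0,\sigma^2)$, every interval $I$ satisfies
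$$\Pr(a^\top y\in I)\le\frac{5|I|+\sigma/40}{\sigma\sqrt{2\pi}}+0.0064\le\frac{2|I|}\sigma+\frac1{60}.\tag{A.3}$$

*Step 3: removing the error.* Take independent copies $y_0,y_1,\dots$ of $y$, independent of the $U_j$, and put
$$b=\frac23y_0+\sum_{j\ge1}\alpha_jU_jy_j,\qquad \alpha_j=\frac19\Big(\frac23\Big)^{j-1}.$$
Since $\sum_j\alpha_j=1/3$, we have $b\in\mathbb B$. The law of $b$ does not depend on $a$.

Let $j_*$ be the first $j\ge1$ with $|a^\top y_j|\ge\sigma/10$. By (A.3), each trial fails with probability at most $5/12<4/9$. Comparison with a geometric variable gives
$$\mathbb E\,\alpha_{j_*}^{-1}\le9\sum_{j\ge0}\frac59\Big(\frac49\Big)^j\Big(\frac32\Big)^j=15.$$
Condition on all $y_j$ with $j\ge1$ and on all $U_j$ with $j\ne j_*$. The $j_*$th term of $a^\top b$ is then uniform on an interval of length $\ell\ge\alpha_{j_*}\sigma/5$. The conditional density of $a^\top b$ at any point is $\ell^{-1}$ times the probability that $\frac23a^\top y_0$ falls in a certain interval of length $\ell$. By (A.3), this density is at most $3/\sigma+1/(60\ell)$. Taking expectations bounds the density of $a^\top b$ by
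$$\frac{3+15/12}\sigma\le\frac{4.25}{(0.95\,a^\top Qa)^{1/2}}<\frac{4.5}{(a^\top Qa)^{1/2}}.\qquad∎$$

**Proof of Theorem 2.** By Lemmas 2 and 3, any feasible point of (3.1) yields a design with
$$e(\xi^\sharp)\ge k_-\Phi^{\rm opt}/Z.\tag{A.4}$$
Letting $Z\downarrow2\Lambda$ proves the lower bound.

For the upper bound, let $Q$ attain (2.2). Take $\gamma=1$ and $\theta=\theta_0+Pb$, with $b$ from Theorem 1. For every $i$ and every dose $u$,
$$\mathbb E\,w(\eta)\le\min\Big\{1,\frac{CW}{(a_i^\top Qa_i)^{1/2}}\Big\}\le\frac{\kappa_+}{v_i^Q}.$$
In the same way, $\mathbb E\,\eta^2w(\eta)\le\kappa_+'/v_i^Q$. Let $\xi$ be any design and $\lambda$ its covariate marginal, split equally between the two copies of each point in case (ii). Then
$$\mathbb EJ_{gg}\preceq\kappa_+G(\lambda,v^Q),\qquad \mathbb EJ_{\eta\eta}\le\kappa_+'\sum_i\lambda_i/v_i^Q.\tag{A.5}$$

In case (i), knowing $\gamma$ can only help, so $1/\Phi\le1/\varphi_p(KJ_{gg}^-K^\top)$. In case (ii), $1/\Phi\le(J_{\eta\eta}\det J_{gg})^{1/(d+1)}$, and the equal split makes $\sum_i\lambda_if_if_i^\top/v_i^Q$ block diagonal. Both upper bounds are concave and increasing in $(J_{gg},J_{\eta\eta})$. Jensen's inequality and (A.5) therefore give
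$$\frac{e(\xi)}{\Phi^{\rm opt}}\le\mathbb E\frac1{\Phi(\xi,M)}\le\frac{k_+}{\Psi(\lambda,v^Q)}\le\frac{k_+}\Lambda.$$

It remains to compare $\Phi^{\rm opt}$ with $\Psi^*(\mathbf 1)$. Every design has $J_{gg}\preceq G(\lambda,\mathbf 1)$ and $J_{\eta\eta}\le w_2$. Conversely, the doses $\theta^\top g(x)\pm1$, used with equal probability, give
$$J\succeq w_-(1)\operatorname{diag}\{G(\lambda,\mathbf 1),\gamma^2\}.\tag{A.6}$$
Taking $\gamma=1$ proves the comparison. The single dose $\theta^\top g(x)$ gives $J=\operatorname{diag}\{w(0)G(\lambda,\mathbf 1),0\}$, which proves the last assertion. ∎

**Proof of Theorem 3.** For each link, combine (A.4), with $Z\le2(1+\varepsilon)\Lambda$, and the upper bound of Theorem 2. The maximin efficiency for one link is at least that for all of $\mathcal H$. This gives the stated $\rho$.

For the logit link, $w_-=w$, $W=4$ and $\mu_2=\pi^2/3<4$. Thus $\kappa_-=4/\pi$, and $\kappa_+$ is $\sqrt{12}$ or $\sqrt{328}$ for the two values of $C$. Accordingly, $\kappa_-/(2\kappa_+)$ exceeds $0.183$ or $0.0351$. Moreover, $\kappa_-'>1/2$ and $\kappa_+'/\kappa_+\le\max(w_2,W_2/W)=\pi^2/3$. Hence $\kappa_-'\kappa_+/(\kappa_-\kappa_+')>1/9$, which gives the factor in case (ii).

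For the running time, let $B$ denote a bound of the form $2^{\mathrm{poly}(\text{input length})}$. Take $\lambda$ uniform, $A=2I$ and $l_i=2K(\sum_jf_jf_j^\top)^{-1}f_i$, then large $s_i=c_i$, and then large $\nu_k$. This point has value $Z_0\le B$. Within the equality constraints, it is the center of a feasible ball of radius $1/B$.

On the feasible set with $Z\le2Z_0$, the constraints bound $s_i,c_i,\nu_k$, then $l_i$, and then $A$, all by $B$. The infimum satisfies
$$2\Lambda\ge4\Psi^*(\mathbf 1)\ge4\lambda_{\min}(KK^\top)/\max_i\|f_i\|^2\ge1/B.$$
Weak membership can be tested in polynomial time. A linear function can be minimized to additive error $\delta$ over such a centered convex body in time polynomial in the input length and $\log(B/\delta)$ (Grötschel, Lovász and Schrijver, 1988, Section 4.3). A small move toward the center restores exact feasibility. ∎

**Proof of Corollary 1.** Consider one piece, rescaled so that $\gamma_2=1$. Parametrize its slopes by $1/\gamma=\ell_0+\ell_1b_0\in[1,2]$, with $b_0\in[-1,1]$. Then
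$$\theta=-\ell_0\beta_0-\ell_1b_0\beta_0-Pb/\gamma.$$
Put $\theta_0=-\ell_0\beta_0$, $P'=-(\ell_1\beta_0,P)$ and $\mathbb B'=[-1,1]\times\mathbb B$. The possible values of $\theta$ include $\theta_0+P'\mathbb B'$ and lie in $\theta_0+2P'\mathbb B'$. Apply Algorithm 1 to the smaller set. Since $V_i(2t)\le4V_i(t)$, the bound (A.4) holds on the whole piece with $4Z$ in place of $Z$ and with $\gamma_-=1/2$.

In the upper bound, the slope now depends on the random $b_0$. However, for $z=u-\theta^\top g(x)$ and all $\gamma\in[1/2,1]$, we have $\max(1,\eta^2)w(\eta)\le c_w/(1+z^2)$, where $c_w$ depends only on the link. This majorant is bounded and integrable, so (A.5) holds with other link-dependent constants.

We thus obtain a constant ratio on each piece. The equal mixture of the $m$ designs loses at most a factor $m$, and the maximin efficiency of the union is at most that of any piece. ∎

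**Proof of Corollary 2.** Raising $\tau_i$ to 2 does not increase $V_i(t)$. The normalizing sum is then at most $\tau_i^{-2}+\pi/\tau_i\le4/\tau_i$. Let $t=a_i^\top b$. The integers $j=\lfloor t\rfloor$ and $j=\lfloor t\rfloor+1$ are both used, and each satisfies $j^2\le2t^2+2$. Each therefore has probability at least $1/\{8V_i(t)\}$.

The corresponding values of $z$ satisfy $z_1\le0<z_2=z_1+1$. Hence $z_1^2+z_2^2\ge1/2$. Also, $\alpha$ is a convex combination of $\alpha+\alpha'z_1$ and $\alpha+\alpha'z_2$, so the sum of their squares is at least $\alpha^2$. Thus (A.1) and (A.2) hold with $\kappa_-=w_-(1)/8$ and $\kappa_-'=w_-(1)/16$.

Restricting the dose leaves (A.5) valid. By (A.6), it changes each locally optimal value by at most a factor of the permitted kind. ∎

The hardness proofs first reduce D-efficiency to the mean GLM weight. Consider either model of Theorem 4, with $n$ parameters. Let $\bar w(\xi,M)=\int w\,d\xi$, and let $w^*(M)$ be the largest weight on the design region. Put
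$$r(\xi)=\inf_M\frac{\bar w(\xi,M)}{w^*(M)},\qquad r^*=\sup_\xi r(\xi).$$
The *padded* problem has $D$ further regressors. Their vector is chosen freely from $\{\pm e_1,\dots,\pm e_D\}$, and their coefficients are zero throughout the model space.

**Lemma 4.** *Suppose that some design $\xi_0$ has worst-case D-efficiency at least $e_0>0$ in the original problem. Let $\rho,\varepsilon\in(0,1)$ and $D\ge(n/\varepsilon)\log\{1/(\rho\varepsilon^2e_0^2)\}$. If a design attains a fraction $\rho$ of the maximin D-efficiency in the padded problem, then its marginal $\xi$ satisfies $r(\xi)\ge\rho(1-\varepsilon)^3r^*$.*

*Proof.* Let $\Delta(M)$ be the largest information determinant in the original problem, and put $H=(\varepsilon e_0)^n(1-\varepsilon)^D$. By the Fischer and arithmetic–geometric mean inequalities, a padded design with marginal $\xi$ has determinant at most $\Delta(M)\{\bar w(\xi,M)/D\}^D$. The product of $(1-\varepsilon)\xi+\varepsilon\xi_0$ with the uniform distribution on the new regressors attains at least $H$ times this bound.

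The padded local optimum therefore lies between $H\Delta(w^*/D)^D$ and $\Delta(w^*/D)^D$. Consequently, the $(n+D)$th power of the worst-case efficiency of the given design is at most $r(\xi)^D/H$. The same power of the padded maximin efficiency is at least $H(r^*)^D$. Thus
$$r(\xi)\ge\rho^{1+n/D}H^{2/D}r^*=\rho(1-\varepsilon)^2(\rho\varepsilon^2e_0^2)^{n/D}r^*\ge\rho(1-\varepsilon)^3r^*.\qquad∎$$

**Proof of Theorem 4(a).** For some $\delta\in(0,1)$, it is NP-hard to distinguish 3-colorable graphs from graphs in which every 3-coloring leaves at least a fraction $\delta$ of the edges monochromatic (Petrank, 1994). We may assume that there are no isolated vertices.

*A cut problem.* Form a multigraph on a vertex $0$ and the pairs $(v,c)$, where $v$ is an original vertex and $c\in\{1,2,3\}$. Let $K_v$ be the complete graph on $0,(v,1),(v,2),(v,3)$. For each original edge $vv'$, insert two copies of $K_v$, two copies of $K_{v'}$, and the three edges joining $(v,c)$ to $(v',c)$. This makes 27 edges.

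Suppose that a proper coloring exists, and permute its colors at random. Put $(v,c)$ on the side of $0$ exactly when $v$ has color $c$. Every edge of the multigraph is then cut with probability $2/3$.

Conversely, any cut contains at most four edges of $K_v$. Equality requires a two–two split, which assigns to $v$ the color paired with $0$. If both $v$ and $v'$ receive colors, the cut contains 18 of their 27 edges when the colors differ and 16 when they agree. Otherwise it contains at most $6+8+3=17$. For the second kind of graph, every cut therefore contains at most a fraction $2/3-\delta/27$ of the edges.

*The design problem.* Take $\Gamma=\{1\}$, a parameter $\theta_i\in[-1,1]$ for each vertex of the multigraph, and one more parameter $\theta_*\in[-1,1]$. Fix a rational $\omega>0$ with $2/3-\delta/27<\omega^2<2/3$, and a small rational constant $R>0$. The pool has two groups.

* Group 0 has a point with $\theta^\top g=R(\theta_i-\theta_j)/2$ for each edge $ij$. To make the regressors span, it also has one point whose $\theta^\top g$ is $R$ times the parameter of vertex $0$.
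* Group 1 has a single point, with $\theta^\top g=\omega R\theta_*$.

Let $r_0$ and $r_1$ be the suprema of $r$ over designs confined to each group. Here $w^*=1$ and the groups involve disjoint parameters. A design with mass $\alpha$ on group 1 therefore has $r(\xi)\le(1-\alpha)r_0+\alpha r_1$, and $r^*=\max(r_0,r_1)$.

The logit weight satisfies $w(t)\ge1-t^2/4$ and $w''=w-3w^2/2$. If $t$ is a symmetric random variable with $|t|\le R\le1$ and variance $\sigma^2$, then, uniformly in $u$,
$$\mathbb E\,w(u-t)=w(u)+\tfrac12\sigma^2\{w(u)-\tfrac32w(u)^2\}+O(R^4)\le1-\sigma^2/4+O(R^4).$$
The inequality holds because the main term increases with $w(u)\in[0,1]$. Hence $r_1=1-\omega^2R^2/4+O(R^4)$.

For a colorable graph, use the random cut as a prior, labeling its sides $\pm1$ at random. This gives $r_0\le1-(2/3)R^2/4+O(R^4)$. For the second kind of graph, use $u=0$ and weights proportional to the edge multiplicities. A convex quadratic attains its maximum over a box at a vertex, so $r_0\ge1-(2/3-\delta/27)R^2/4$.

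For small enough $R$, there is thus an absolute $\varepsilon_0>0$ with $|r_0-r_1|\ge\varepsilon_0$, and the sign of $r_0-r_1$ identifies the kind of graph. Any design with $r(\xi)\ge(1-\varepsilon_0/3)r^*$ puts mass at least $2/3$ on the better group, and so reveals this sign.

Finally, if the pool has $N_0$ points, the uniform design with $u=\pm1$ has D-efficiency at least a constant times $1/N_0$. Lemma 4 therefore applies with $\varepsilon=\varepsilon_0/12$, $\rho=1-\varepsilon$ and polynomial $D$. ∎

**Proof of Theorem 4(b).** Let $L$ be large. Take 3-CNF formulas $\psi_1,\dots,\psi_L$ on disjoint variables, each of size at most a fixed polynomial in $L$. Give each variable a coefficient $\beta_j\in[-1,1]$. Include one further coefficient equal to 1, so that predictors may contain constants. Group $k$ consists of the points with the following predictors.

* For each variable $j$ of $\psi_k$, take $\eta=4L\beta_j-t$ for all integers $|t|\le3L$.
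* For each clause of $\psi_k$, let $\ell(\beta)$ be the signed sum of the coefficients of its three literals. Take $\eta=4L\ell(\beta)-t$ for all integers $t\in[-12L,-9L]$.

The total number $N_0$ of points is polynomial in $L$.

If $\psi_k$ is satisfiable, a satisfying $\pm1$ assignment gives $|\eta|\ge L$ throughout group $k$, so that $w\le4e^{-L}$ there.

If $\psi_k$ is unsatisfiable, then for every $\beta$ some point of group $k$ has $|\eta|\le1/2$, and hence $w\ge0.9$. Indeed, either some variable has $|\beta_j|\le3/4$, or the signs of $\beta$ violate a clause with $\ell(\beta)\in[-3,-9/4]$.

Suppose that exactly one formula $\psi_k$ is unsatisfiable. Let $s$ be the supremum of $\inf_M\bar w$ over designs on group $k$. Then $r^*\ge s\ge0.9/N_0$, and $4e^{-L}\le s/L$ for large $L$. Consider a design with mass $\alpha_k$ on this group. Choosing $\beta$ to satisfy the other formulas and to be least favorable for group $k$ gives
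$$r(\xi)\le(\alpha_k+1/L)\,s/0.9.$$
Thus $r(\xi)\ge3r^*/L$ forces $\alpha_k>1/L$. In that event, group $k$ is not a group of smallest mass.

The uniform design has D-efficiency at least $1/N_0$. Apply Lemma 4 with $\rho=4/L$ and $\varepsilon=1/20$, so that $\rho(1-\varepsilon)^3\ge3/L$. The padded problem has $N\le L^{C_0}$ points for an absolute constant $C_0$. An algorithm with ratio $N^{-1/(2C_0)}\ge4/L$ would therefore find, in polynomial time, an index that is not the index of a uniquely unsatisfiable formula.

Such a procedure decides satisfiability, by a pruning argument of the kind used for membership comparable sets (Ogihara, 1995). Given a formula $\chi$, take $L$ at least as large as its size. Maintain a list of partial assignments, extending all of them by one variable at a time.

Whenever the list has at least $L$ members, select $L$ of them. Let $\psi_k$ encode, on fresh variables, that $\chi$ has a satisfying assignment extending a selected member other than the $k$th. Delete the member whose index the procedure returns.

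If exactly one selected member extends to a satisfying assignment, its formula is the only unsatisfiable one, and that member is kept. If several extend, at least one of them is kept. The list never exceeds $2L$ members, and it ends with a satisfying assignment whenever one exists. Hence P = NP. ∎
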